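# Near-Field 3D Localization via MIMO Radar at the Rayleigh Limit: Capacity Analysis and Efficient Estimator Design

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines, up to constant factors, how many targets a narrowband near-field multiple-input multiple-output (MIMO) radar can localize in three dimensions (3D), how close they may be, and how weak they may be. We use the exact spherical wavefront, off-grid targets, and an unknown clutter covariance. Let $V$ be the number of Rayleigh resolution cells in the scene, which reaches the order $(D/\lambda)^3$ for aperture $D$ and wavelength $\lambda$. First, we construct arrays with $M$ receive and $N$ transmit antennas, $MN$ of order $V$, for which a separation of a fixed number of cells keeps every target's Cramér-Rao bound (CRB) within a constant factor of its single-target value, however many targets are present. Together with a converse for all planar arrays and waveforms, this shows that the number of localizable targets is of order $\min\{MN,V\}$. For deep scenes, thinned arrays reach order $V$ targets with order $\sqrt{V\log V}$ antennas. Next, we prove that total variation minimization recovers every separated scene exactly. Finally, we give a polynomial-time estimator that needs neither the number of targets nor their dynamic range. It finds all targets once their signal-to-noise ratios (SNRs) are of order $\log V$, which is necessary. Its error, averaged over the targets, approaches the CRB with leading constant one as the aperture and the number of snapshots per receive antenna grow.

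## I. Introduction

Large arrays and short wavelengths place many sensing targets in the radiative near field. There, the curvature of the wavefront carries range information, so a radar can form a 3D image from a single carrier. Hua, Xu, and Eldar [1] formulated this problem for MIMO radar with exact spherical waves, general waveforms, and unknown clutter. They derived the multi-target Fisher information matrix (FIM), obtained scaling laws for one target, and tested two cyclic likelihood-based estimators on two-target scenes. Their work leads to three basic questions. How many targets can such a radar localize? At what spacing? Can a tractable estimator attain the CRB in a crowded scene?

Near-field algorithms include subspace and likelihood methods [2], sparse recovery on grids that are uniform in inverse range [3], and gridless convex formulations [4]. The last are built on the Fresnel approximation and leave recovery guarantees for exact spherical waves open. Iacovelli, Sheemar, and Chatzinotas [5] recently constructed approximate virtual arrays in the wavenumber domain. They noted the necessary condition $5K\le2MN$ for $K$ targets, and observed in simulations that cancellation followed by Gauss–Newton refinement reaches the CRB.

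A second line of work concerns fundamental limits. Near-field CRB formulas are available [1], [6], but they do not show how the bound behaves as $K$ grows. In the far field, MIMO radar can identify order $MN$ targets [7], and convex optimization is exact at a constant multiple of the Rayleigh distance [8]. Both facts rest on Fourier structure, which spherical waves lack. The guarantees in [9], [10] concern random arrays and gridded targets at a known range, and [13] treats far-field scattering data. When range is unknown, the narrowband conditions of Borcea and Kocyigit [11] become more restrictive as $K$ grows. Fannjiang and Nguyen [12] certify 3D subspace localization at separation of order $\lambda K^{2/3}$. They also show that their receive-only dictionary can be ill conditioned below $\lambda K^{1/6}$.

To our knowledge, no earlier result gives off-grid 3D near-field recovery from one carrier at a separation independent of $K$. The difficulty is geometric. Two targets on a common ray from a receive antenna have a stationary phase difference at that antenna. The receive point spread function therefore decays slowly in range. However, two targets cannot lie on a common ray from both a receive antenna and a displaced transmit antenna. We make this observation quantitative, uniformly from ranges comparable to the aperture out to the far field, and for sparsely sampled arrays. It yields the following results.

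- First, a fixed separation in Rayleigh cells keeps all CRBs within a constant factor of their single-target values. A matching converse gives the localization capacity $\min\{MN,V\}$, up to constants.
- Next, total variation (TV) minimization is exact for all such scenes, with arbitrary complex reflection coefficients.
- Finally, a polynomial-time estimator detects every target at the optimal order of SNR and asymptotically attains the CRB in unknown clutter. This holds even when $K$ is proportional to $MN$.

Several of our tools are classical. Nonstationary-phase analysis of back-projection goes back to Beylkin [14]. The dual certificate follows [8], [15], and the thinned array uses the nesting idea of [16]. The estimator combines cancellation and refinement [17], [18] with Le Cam's one-step correction [19] and a sample clutter covariance [20]. We do not compute numerical values for the constants.

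*Notations:* We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix, and $\mathrm j=\sqrt{-1}$. Superscripts $T$, $H$, and $*$ denote transpose, conjugate transpose, and conjugate. Positive constants $c,C$ may change from line to line. They depend only on the parameters $W,S,\mathcal R,\mathcal T,\kappa$ fixed below. The relation $a\asymp b$ means $cb\le a\le Cb$.

## II. System Model

We adopt the signal model of [1], with all antennas in the plane $z=0$. For targets at $l_k=(x_k,y_k,z_k)$ with coefficients $b_k\neq0$, the data over $L$ snapshots are

$$
Y=\sum_{k=1}^K b_k\,a(l_k)v(l_k)^TX+Z\in\mathbb C^{M\times L}. \tag{1}
$$

An antenna at distance $d$ from $l$ contributes the entry $\lambda e^{-\mathrm j\nu d}/(4\pi d)$ to the receive vector $a(l)$ or the transmit vector $v(l)$, where $\nu=2\pi/\lambda$. The waveform $X\in\mathbb C^{N\times L}$ is known, and $R_X=XX^H/L$. The columns of $Z$ are independent $\mathcal{CN}(0,Q)$ vectors with $Q\succ0$ unknown. The integrated SNR of target $k$ is

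$$
\mathrm{SNR}_k=MNL\,|b_k|^2\Big(\frac{\lambda}{4\pi|l_k|}\Big)^4\|R_X\|\,\|Q^{-1}\|.
$$

Let $D$ be the aperture scale and $\Lambda=\nu D$. Throughout, $\Lambda$ exceeds a sufficiently large constant. We describe a target by its *Rayleigh coordinates*

$$
\theta=\Lambda\,(x/z,\ y/z,\ D/z). \tag{2}
$$

A unit cell measures about $z/(\nu D)$ in cross-range and $z^2/(\nu D^2)$ in range. For fixed $W,S>0$, the scene is the box

$$
\Theta=[-\Lambda W,\Lambda W]^2\times[\theta_-,\theta_+],\qquad 0<\theta_-\le\theta_+\le\Lambda S.
$$

Its depth in cells and its cell count are

$$
F=\theta_+-\theta_-=\nu D^2\Big(\frac1{z_{\min}}-\frac1{z_{\max}}\Big),\qquad V=\Lambda^2(1+F).
$$

Targets are *$\Delta$-separated* if $|\theta_k-\theta_{k'}|\ge\Delta$ for $k\ne k'$. For fixed $\Delta$, the largest such set in $\Theta$ has order $V$ points. We write $\Theta^+=\Theta+[-1,1]^3$.

Receive antennas lie at $Dr$ with $r\in\mathcal R$, and transmit antennas at $Dt$ with $t\in\mathcal T$. Here $\mathcal R,\mathcal T\subset\mathbb R^2$ are fixed closed axis-parallel rectangles satisfying

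$$
W+S\max(|p_1|,|p_2|)<2\quad(p\in\mathcal R\cup\mathcal T), \tag{3}
$$

$$
t_1-r_1>|t_2-r_2|\quad(r\in\mathcal R,\ t\in\mathcal T). \tag{4}
$$

Condition (3) limits viewing angles to about $\pm63^\circ$ along each axis. Condition (4) places the arrays side by side. Overlapping arrays are treated in Section V.

Let $C_0$ be a sufficiently large constant. The transmit array is a grid of $N_1$ columns and $N_2$ rows. Its columns are the points, in the horizontal side of $D\mathcal T$, of an arithmetic progression with step at most

$$
\max\{\lambda/2,\ D/(C_0F)\}.
$$

At least one column lies in the middle half of that side. We consider two designs.

- **Filled.** The receive array consists of the points of a $\lambda/2\times\lambda/2$ lattice in $D\mathcal R$. The transmit rows are arbitrary, and one row suffices.
- **Thinned by $P>1$.** The receive lattice is $\lambda/2\times P\lambda/2$. The transmit rows are $\lambda/2$ apart and centered in $D\mathcal T$, with $C_0P\log\Lambda\le N_2\le\Lambda/C_0$.

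The smallest filled design has $M\asymp\Lambda^2$ and $N\asymp1+F$, so $MN\asymp V$. The smallest thinned design has $M\asymp\Lambda^2/P$ and $N\asymp(1+F)P\log\Lambda$. We call a radar *admissible* if it uses either design and the product of the condition numbers of $R_X$ and $Q$ is at most a fixed $\kappa$.

Our estimators use a taper $\chi=\chi_1(r_1)\chi_2(r_2)\chi_3(t_1)\chi_4(t_2)$. The factors $\chi_1,\chi_2,\chi_3$ are fixed smooth functions with values in $[0,1]$. Each equals one on the middle half of the corresponding side and vanishes outside that side. For filled arrays, $\chi_4=1$. For thinned arrays, measure $t_2$ from the center of $\mathcal T$ and put

$$
\chi_4=\mathbf 1_{[-2\ell,2\ell]}*k_\ell,\qquad k_\ell(x)=\frac{c_m}{\ell}\Big(1-\frac{x^2}{\ell^2}\Big)_+^m,\qquad \ell=\frac{\pi N_2}{8\Lambda},\quad m=\lceil5\log\Lambda\rceil, \tag{5}
$$

where $c_m\le m+1$ normalizes $k_\ell$ to unit integral. Define

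$$
\langle f,f'\rangle_\chi=\frac1{MN}\sum_{r,t}\chi(r,t)\,f_{r,t}^*f'_{r,t},
$$

with norm $\|f\|_\chi$. We omit the subscript when the taper is replaced by one.

Finally, set

$$
\varphi^0(\theta)=(4\pi|l|/\lambda)^2e^{2\mathrm j\nu|l|}\operatorname{vec}\big(a(l)v(l)^T\big),\qquad \varphi=\varphi^0/\|\varphi^0\|_\chi.
$$

These functions extend analytically to $\Theta^+$, as shown in Appendix A. For an admissible radar, (1) gives

$$
y:=\operatorname{vec}\big(YX^H(XX^H)^{-1}\big)=\sum_k\beta_k\varphi(\theta_k)+n. \tag{6}
$$

Here $\beta_k$ is $b_k$ times a nonzero function of $l_k$, and $n\sim\mathcal{CN}(0,\Sigma)$ with $\Sigma=(LR_X^*)^{-1}\otimes Q$. With $\sigma^2=\|\Sigma\|/(MN)$, we have $|\beta_k|^2/\sigma^2\asymp\mathrm{SNR}_k$.

## III. Near-Field CRB and Localization Capacity

Let $\mathbf C_k$ be the $3\times3$ block of the inverse FIM belonging to $\theta_k$, when all positions, all coefficients, and $Q$ are unknown. Let $\mathrm{CRB}_k$ be the corresponding bound on $\mathbb E|\hat l_k-l_k|^2$. We regard both as infinite if the FIM is singular.

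### A. General Case with Separated Targets

**Proposition 1.** *There is a constant $\Delta_0$ such that, for every admissible radar and every $\Delta_0$-separated set of targets in $\Theta$,*

$$
\frac{c}{\mathrm{SNR}_k}I_3\preceq\mathbf C_k\preceq\frac{C}{\mathrm{SNR}_k}I_3\qquad\text{for all }k. \tag{7}
$$

*Proof:* Given in Appendix B.

The constants do not depend on $K$, the coefficients, or the ranges. Since (7) also holds for $K=1$, the other targets cost each target only a constant factor. Differentiating (2) gives

$$
\mathrm{CRB}_{k,z}\asymp\frac{z_k^4}{\nu^2D^4\,\mathrm{SNR}_k},\qquad \mathrm{CRB}_{k,x}\asymp\frac{z_k^2(1+x_k^2/D^2)}{\nu^2D^2\,\mathrm{SNR}_k}.
$$

As $\mathrm{SNR}_k\propto|l_k|^{-4}$, the eighth-power and sixth-power distance laws of [1] persist in a scene filled with targets.

### B. Converse and Capacity

We next show that the number of targets, the separation, and the SNR required below are all of the right order.

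**Proposition 2.** *Consider any radar with antennas in $D(\mathcal R\cup\mathcal T)$, or in $D$ times any other fixed bounded planar set. Let $X\ne0$ and $Q\succ0$ be arbitrary.*

*(a) The FIM is singular if $5K>2M\operatorname{rank}X$.*

*(b) Any $K$ targets in $\Theta$ satisfy*

$$
\frac1K\sum_k\mathrm{SNR}_k\operatorname{tr}\mathbf C_k\ge c\exp\big(c(K/V)^{1/3}\big). \tag{8}
$$

*The average over any $K'$ targets in one unit cube is at least $c\exp(cK'^{1/3})$.*

*(c) For one target with $\mathrm{SNR}_1\le c\log V$, every estimator has $\mathbb P(|\hat\theta-\theta|>1)\ge1/2$ at some $\theta\in\Theta$.*

*Proof:* Given in Appendix C.

By (b), a 3D lattice of spacing $\Delta\ll1$ inflates the CRB by at least $c\,e^{c/\Delta}$. By (a), a single waveform cannot resolve all $\Delta_0$-separated scenes with a filled receive array once $F$ is large. Order $1+F$ independent waveforms are necessary, and Proposition 1 shows that they suffice.

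For a large constant $A$, define the *localization capacity* $K^\star$ as the largest $K$ for which some scene makes the left side of (8) at most $A$.

**Proposition 3.** *Take a filled receive array and one transmit row of $N\ge1$ antennas, placed at the midpoints of $N$ equal subintervals of the side of $D\mathcal T$. Suppose the condition-number bound $\kappa$ holds. Then, with constants also depending on $A$,*

$$
K^\star\asymp\min\{MN,V\}\asymp\Lambda^2\min\{N,1+F\}.
$$

*No other placement of the $M+N$ antennas in the aperture, and no other waveform, improves this order.*

*Proof:* The upper bound is Proposition 2(a) and (b). The radar is admissible for a sub-box of $\Theta$ of depth $\min\{F,cN\}$. This sub-box contains order $\Lambda^2\min\{N,1+F\}$ points that are $\Delta_0$-separated, and Proposition 1 applies to them. ∎

## IV. Estimator Design

In this section the radar is admissible and the targets are $\Delta_0$-separated, with $\Delta_0$ increased if necessary.

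### A. Exact Recovery by TV Minimization

**Proposition 4.** *If $n=0$, then $\sum_k\beta_k\delta_{\theta_k}$ is the unique solution of*

$$
\min_\mu\|\mu\|_{\mathrm{TV}}\quad\text{subject to}\quad\int_\Theta\varphi(\theta)\,d\mu(\theta)=y,
$$

*where $\mu$ ranges over the complex measures on $\Theta$.*

*Proof:* Given in Appendix D.

This is the near-field counterpart of the theorem of Candès and Fernandez-Granda [8]. It uses no randomness in the arrays or in the target phases.

### B. Efficient Estimation in Unknown Clutter

We now give a finite algorithm. It maintains a list of pairs $(\hat\beta_k,\hat\theta_k)$ with residual $\tilde y=y-\sum_k\hat\beta_k\varphi(\hat\theta_k)$. For $h=(h^\beta,u)\in\mathbb C\times\mathbb R^3\cong\mathbb R^5$, define

$$
J_{\beta,\theta}\,h=h^\beta\varphi(\theta)+\frac{\beta}{|\beta|}\,u\cdot\nabla\varphi(\theta).
$$

*Updating a pair by $h$* means replacing it by $(\hat\beta+h^\beta,\ \hat\theta+u/|\hat\beta|)$. A *local refinement* updates each listed pair by the minimizer of $\|\tilde y-J_{\hat\beta_k,\hat\theta_k}h\|_\chi$, using the same residual for all pairs.

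The clutter is estimated from the part of $Y$ that contains no target signal:

$$
\hat Q=\frac{Y\big(I-X^H(XX^H)^{-1}X\big)Y^H}{L-N},\qquad \hat\Sigma=(LR_X^*)^{-1}\otimes\hat Q,\qquad \hat\sigma^2=\frac{2\|\hat\Sigma\|}{MN}.
$$

The algorithm uses the grid $\mathcal G=\delta_0\mathbb Z^3\cap\Theta^+$, a radius $R_0$, and the threshold $\eta=C_1\hat\sigma\sqrt{\log V}$. The constants $\delta_0,R_0,C_1$ are chosen in the appendices.

**Algorithm 1** (3D cancellation and refinement)

1. Start with an empty list and $E=\eta+2\max_{\theta\in\mathcal G}|\langle\varphi(\theta),y\rangle_\chi|$.
2. While $E\ge\eta$, compute $\tilde y$ and the image $\mathcal I(\theta)=\langle\varphi(\theta),\tilde y\rangle_\chi$ on $\mathcal G$. Then:
   - Apply a local refinement to the listed pairs.
   - Append $(\mathcal I(\theta),\theta)$ for each grid point with $|\mathcal I(\theta)|\ge3E/8$ that maximizes $|\mathcal I|$ among the grid points within distance $2R_0$. Break ties by a fixed ordering.
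   - Halve $E$.
3. Apply $\lceil\log_2(\eta/\hat\sigma)\rceil$ further local refinements, recomputing $\tilde y$ each time.
4. Minimize $\big|\hat\Sigma^{-1/2}\big(\tilde y-\sum_kJ_{\hat\beta_k,\hat\theta_k}h_k\big)\big|$ jointly over all $h_k$. Project each $u_k$ onto the ball $|u|\le\eta$, update the pairs, and output the positions.

The first guarantee is deterministic. Put

$$
\xi=\sup_{\theta\in\Theta^+,\,|\gamma|\le2}|\langle\partial^\gamma\varphi(\theta),n\rangle_\chi|.
$$

**Proposition 5.** *There is a constant $\varepsilon_0>0$ such that the following holds for any $n$ and any $\eta>0$ with $\xi\le\varepsilon_0\eta$. After Step 2, the entries of the list correspond to distinct true targets and include every target with $|\beta_k|\ge\eta$. Each entry satisfies*

$$
|\hat\beta_k-\beta_k|+|\beta_k|\,|\hat\theta_k-\theta_k|\le\eta/4.
$$

*Step 2 uses $O\big(\log(2+\max_k|\beta_k|/\eta)\big)$ rounds of $O(VMN)$ operations each.*

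*Proof:* Given in Appendix E.

Thus the dynamic range affects only the number of rounds. Without noise, $\eta$ is arbitrary and the estimates converge geometrically. Step 4 is one linear least-squares problem and costs $O((MN)^3)$ operations.

**Proposition 6.** *Suppose $\mathrm{SNR}_{\min}:=\min_k\mathrm{SNR}_k\ge C\log V$ and $L-N\ge CM$. Put*

$$
\rho=\frac1{\mathrm{SNR}_{\min}}+\frac M{L-N}.
$$

*On an event $\mathcal E$ of probability at least $1-V^{-10}$, Algorithm 1 returns exactly $K$ positions. After relabeling, they satisfy $|\hat\theta_k-\theta_k|\le C\sqrt{\log V/\mathrm{SNR}_k}$ for all $k$. Moreover, there are Gaussian vectors $\theta_k^\circ\sim\mathcal N(\theta_k,\mathbf C_k)$ such that*

$$
\frac1K\sum_k\mathrm{SNR}_k\,\mathbb E\big[\mathbf 1_{\mathcal E}|\hat\theta_k-\theta_k^\circ|^2\big]\le C\rho. \tag{9}
$$

*If $z_{\max}\le\nu D^2$, then also*

$$
\frac1K\sum_k\frac{\mathbb E\big[\mathbf 1_{\mathcal E}|\hat l_k-l_k|^2\big]}{\mathrm{CRB}_k}\le1+C\sqrt\rho. \tag{10}
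$$

*If $Q$ is known and used in place of $\hat Q$, then $L\ge N$ suffices and the term $M/(L-N)$ is absent.*

*Proof:* Given in Appendix F.

The excess error does not grow with $K$. It vanishes as $V\to\infty$ and $(L-N)/M\to\infty$, at an SNR within a constant factor of the limit in Proposition 2(c). The benchmark in (10) is the CRB of the full, untapered data.

## V. Design Examples

### A. Side-by-Side Arrays

Take $\mathcal R=[-\frac74,-\frac34]\times[-\frac12,\frac12]$ and $\mathcal T=[\frac34,\frac74]\times[-\frac12,\frac12]$. Conditions (3) and (4) hold with $W=1$ and $S=1/2$. For the scene $|x|,|y|\le z$ with $2D\le z\le4D$, we have $F\asymp\Lambda$ and $V\asymp\Lambda^3$. The resulting orders are as follows.

| Radar | $M$ | $N$ | Localizable targets |
|---|---|---|---|
| Filled receiver, one waveform | $\Lambda^2$ | any | at most order $\Lambda^2$ |
| Filled receiver, linear transmitter | $\Lambda^2$ | $\Lambda$ | $\Lambda^3$ |
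| Thinned, $P\asymp\sqrt{\Lambda/\log\Lambda}$ | $\Lambda^{3/2}\sqrt{\log\Lambda}$ | $\Lambda^{3/2}\sqrt{\log\Lambda}$ | $\Lambda^3$ |

More generally, if $1+F\ge C\log\Lambda$, the choice $P=\Lambda/\sqrt{(1+F)\log\Lambda}$ gives $M\asymp N\asymp\sqrt{V\log V}$. By Proposition 2(a), localizing order $V$ targets requires $M+N\ge2\sqrt{MN}\ge c\sqrt V$. The antenna count is therefore optimal up to a factor $\sqrt{\log V}$.

### B. Monostatic Arrays

Consider a half-wavelength square array of side $D$, centered at the origin, that both transmits and receives. Keep only the entries of $y$ with

$$
r\in[-\tfrac12,-\tfrac14]\times[-\tfrac18,\tfrac18],\qquad t\in[\tfrac14,\tfrac12]\times[-\tfrac18,\tfrac18].
$$

These subarrays form a filled design whenever $W+S/2<2$. This includes a $\pm60^\circ$ field of view at all ranges $z\ge2D$.

They contain a fixed fraction of the antenna pairs, and their noise covariance is a principal submatrix of $\Sigma$. Under the condition-number bound $\kappa$, Propositions 4–6 therefore apply to these data, with the subarray CRB in Proposition 6.

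The full array also satisfies (7). The upper bound follows because additional data cannot increase the CRB. The lower bound follows because the entries of $\nabla\varphi^0$ are bounded. Hence a monostatic radar resolves every $\Delta_0$-separated scene, with error within a constant factor of its own CRB.

## VI. Conclusion

We showed that a single-carrier near-field MIMO radar can localize a number of targets proportional to the number of 3D resolution cells, using a proportional number of antenna pairs. The number of targets, their separation, and the required SNR are all optimal in order. Convex optimization is exact in this regime, and a polynomial-time estimator asymptotically attains the CRB. The analysis assumes coplanar arrays, single scattering, and well-conditioned waveform and clutter covariances. Sharp constants, the logarithm in the thinned design, and leading-constant efficiency for overlapping arrays remain open.

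## Appendix

### A. Point Spread Function Estimates

Write $\theta=\Lambda q$ with $q=(w,s)\in\mathbb R^2\times\mathbb R$. Put $\varrho(\tau)=\sqrt{1+|\tau|^2}$ and $g=\nabla\varrho$. The distance from the target to the antenna at $Dp$ is $(D/s)\varrho(w-sp)$. Hence

$$
\varphi^0_{r,t}(\theta)=\alpha(q,r)\alpha(q,t)\,e^{-\mathrm j\Lambda[\psi(q,r)+\psi(q,t)]}, \tag{11}
$$

where

$$
\alpha(q,p)=\frac{\varrho(w)}{\varrho(w-sp)},\qquad \psi(q,p)=-\int_0^1p\cdot g(w-xsp)\,dx,\qquad \nabla_p\psi=-g(w-sp).
$$

Both functions are real-analytic, including at $s=0$. Since $\alpha\asymp1$ and $\chi=1$ on a fixed fraction of the pairs, $\|\varphi^0\|_\chi\asymp1$. Since $\partial_\theta=\Lambda^{-1}\partial_q$, all $\theta$-derivatives of $\varphi^0$ and $\varphi$ of any fixed order have bounded entries.

Enlarge $\mathcal R$ and $\mathcal T$ slightly. For large $\Lambda$, condition (4) persists, and the components of $w-sp$ are bounded by some $B<2$ for all $\theta\in\Theta^+$.

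We also need a majorizing taper $\chi^+$. Replace $\chi_1,\chi_2,\chi_3$ by smooth functions equal to one on the whole sides and supported inside the enlarged sides. For thinned arrays, replace $[-2\ell,2\ell]$ in (5) by $[-5\ell,5\ell]$. Sums weighted by $\chi^+$ run over the extended antenna progressions, with entries given by (11) and unchanged normalizations. Then $\|f\|_\chi\le\|f\|\le\|f\|_{\chi^+}$.

For $\theta,\theta'\in\Theta^+$, write $\theta-\theta'=(\omega,\zeta)$ and $\Xi=|\theta-\theta'|$. Define

$$
\Phi(r,t)=\Lambda[\psi(q,r)+\psi(q,t)-\psi(q',r)-\psi(q',t)].
$$

Its derivatives of any fixed order are $O(\Xi)$ on a fixed complex neighborhood of the rectangles. The constants in Lemmas 1–3 do not depend on $C_0$ once $C_0$ is large.

**Lemma 1.** *There is $c_1>0$ with the following property. If $|\zeta|\le c_1\Xi$, then at every $(r,t)$,*

$$
\max\{|\partial_{r_1}\Phi|,|\partial_{r_2}\Phi|\}\ge c\Xi,\qquad \max\{|\partial_{r_1}\Phi|,|\partial_{t_2}\Phi|\}\ge c\Xi. \tag{12}
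$$

*If $|\zeta|>c_1\Xi$, the same holds with $|\partial_{t_1}\Phi|$ added to both maxima.*

*Proof:* The Hessian of $\varrho$ is

$$
H(\tau)=\varrho^{-3}\begin{pmatrix}1+\tau_2^2&-\tau_1\tau_2\\-\tau_1\tau_2&1+\tau_1^2\end{pmatrix}.
$$

For $|\tau_1|,|\tau_2|\le B$, we have $H_{ii}\ge c$ and $|H_{12}|\le(B/2)H_{ii}$. These inequalities survive averaging along a segment. Put $d(p)=\omega-\zeta p$. For $p=r$ or $p=t$, and $\{i,i'\}=\{1,2\}$, it follows that

$$
|\partial_{p_i}\Phi|\ge c\Big(|d_i(p)|-\tfrac B2|d_{i'}(p)|\Big)_+. \tag{13}
$$

Suppose $|\zeta|\le c_1\Xi$ with $c_1$ small. Then $d(r)$ and $d(t)$ both equal $\omega+O(c_1\Xi)$. If $|\omega_1|\ge|\omega_2|$, then (13) bounds the $r_1$ derivative. Otherwise it bounds both the $r_2$ and the $t_2$ derivatives.

Now suppose $|\zeta|>c_1\Xi$, and let $c'$ be small. If $|d(r)|\ge c'|\zeta|$, then (13) bounds the $r_1$ or the $r_2$ derivative. Otherwise $d(t)=-\zeta(t-r)+O(c'|\zeta|)$. By (4), its first component dominates, so (13) bounds the $t_1$ derivative. Interchanging $r$ and $t$ gives the second maximum. ∎

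**Lemma 2.** *For $|\gamma|,|\gamma'|\le2$ and $\theta,\theta'\in\Theta^+$,*

$$
|\langle\partial^\gamma\varphi(\theta),\partial^{\gamma'}\varphi(\theta')\rangle_\chi|\le C(1+\Xi)^{-4}.
$$

*The same holds for $\chi^+$.*

*Proof:* We may assume $\Xi\ge4/c_1$. The summand is the taper times $Ae^{\mathrm j\Phi}$, where $A$ has a bounded holomorphic extension to a fixed neighborhood of the rectangles.

*One-dimensional sums.* Call a variable with sampling step $\delta$ *unaliased* if $\delta|\partial\Phi|\le2\pi-c$ throughout. Suppose also that $|\partial\Phi|\ge c\Xi$ on the support of a smooth amplitude $\tilde A$ with bounded derivatives. Poisson summation writes $\delta\sum\tilde Ae^{\mathrm j\Phi}$ as a sum of integrals with phases $\Phi(x)-2\pi ix/\delta$, $i\in\mathbb Z$. The $i$-th phase has derivative at least $c(1+|i|)\Xi$ in modulus, and its higher derivatives are $O(\Xi)$. Four integrations by parts give

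$$
\delta\Big|\sum\tilde Ae^{\mathrm j\Phi}\Big|\le C\sum_i\big((1+|i|)\Xi\big)^{-4}\le C\Xi^{-4}. \tag{14}
$$

*Unaliased variables.* A variable with step at most $\pi/\Lambda$, that is, with half-wavelength spacing, is unaliased because $|g_i|\le2/\sqrt5$. In the thinned design, $r_2$ is unaliased if $\Xi\le c_2\Lambda/P$ for a small $c_2$.

Lemma 1 uses $t_1$ only when $c_1\Xi<|\zeta|\le F+2$. In that case $F>2$ and $\Xi\le2F/c_1$. Thus a step at most $1/(C_0F)$ also makes $t_1$ unaliased.

*Filled design, or $\Xi\le c_2\Lambda/P$.* Fix $t_2$ and use a smooth partition of unity in $(r_1,r_2,t_1)$ with patches of small fixed diameter. The function $\nabla\Phi/\Xi$ is uniformly Lipschitz. By the first maximum in Lemma 1, each patch therefore has one unaliased variable with $|\partial\Phi|\ge c\Xi$ throughout. Apply (14) in that variable and average over the others.

*Thinned design with $\Xi>c_2\Lambda/P$.* The variable $t_2$ ranges over an interval of length at most $12\ell=O(1/C_0)$. So the same partition works for all $t_2$ at once, now with the second maximum in Lemma 1. Patches that use $r_1$ or $t_1$ are handled by (14). It remains to treat a patch on which $|\partial_{t_2}\Phi|\ge c\Xi$.

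Fix the other variables and put $\delta=\pi/\Lambda$. The $t_2$ taper is an integral of translates $k_\ell(\cdot-\tau)$. By Poisson summation, the average over $t_2$ is at most

$$
Cc_m\sup_\tau\sum_{i\in\mathbb Z}\Big|\int_{-1}^1(1-x^2)^mA(\tau+\ell x)e^{\mathrm j\Phi_i(x)}dx\Big|,
$$

where $\Phi_i(x)=\Phi(\tau+\ell x)-2\pi i\ell x/\delta$. Since $t_2$ is unaliased and $\ell\Xi\ge cC_0\log\Lambda$, for large $C_0$ we have

$$
\Omega_i:=\min|\Phi_i'|\ge c\ell\Xi(1+|i|)\ge10m(1+|i|).
$$

Move the contour to $\tilde x=x\pm\mathrm j(1-x^2)$, with the sign of $\Phi_i'$. As $\Phi_i''=O(\ell^2\Xi)$ and $\ell$ is small,

$$
\operatorname{Im}\Phi_i(\tilde x)\ge(1-x^2)\Omega_i/2,\qquad |1-\tilde x^2|\le5(1-x^2).
$$

The $i$-th integral is therefore at most

$$
C\max_{v\ge0}(5v)^me^{-\Omega_iv/2}=C\Big(\frac{10m}{e\Omega_i}\Big)^m\le Ce^{-m}(1+|i|)^{-m}.
$$

The total is at most $Cme^{-m}\le C\Lambda^{-4}\le C\Xi^{-4}$, because $\Xi\le C\Lambda$. ∎

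Put $G(\theta,\theta')=\langle\varphi(\theta),\varphi(\theta')\rangle_\chi$. By Lemma 2, we can fix $R_0\ge1$ such that $|G|\le1/8$ whenever $\Xi\ge R_0$.

**Lemma 3.** *We have $|G(\theta,\theta')|^2\le1-c\min\{1,\Xi^2\}$. Moreover, $\|J_{\beta,\theta}h\|_\chi\ge c|h|$.*

*Proof:* Assume $\Xi\le R_0$. The kernel $G$ is a product of a receive factor and a transmit factor, each of modulus at most one. The receive factor is $\sum_r\mu_re^{\mathrm j\Phi_R(r)}$, where $\Phi_R$ is the part of $\Phi$ depending on $r$. Here $\sum_r\mu_r\le1$ and $\mu_r\ge c\chi_1\chi_2/M$. Thus

$$
1-|G|^2\ge\sum_{r,r'}\mu_r\mu_{r'}\big[1-\cos(\Phi_R(r)-\Phi_R(r'))\big]. \tag{15}
$$

Fix two distinct points in the interior of the region where $\chi_1\chi_2=1$. At one of them $|d(r)|\ge c\Xi$, so $|\nabla\Phi_R|\ge c\Xi$ by (13). Take two discs of radius $c'^2$, centered at this point and at its translate by $c'$ along the gradient.

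For a small constant $c'$, phase differences between the two discs lie in $[c\Xi,1]$ in modulus. For large $\Lambda$ and $C_0$, each disc contains a fixed fraction of the receive antennas. Hence (15) is at least $c\Xi^2$.

The quantity $1-|G|^2$ is the squared distance from $\varphi(\theta')$ to $\mathbb C\varphi(\theta)$. Letting $\theta'\to\theta$ shows that $u\cdot\nabla\varphi(\theta)$ is at distance at least $c|u|$ from that line. Thus $\|J_{\beta,\theta}h\|_\chi\ge c|u|$. Combining this with $\|J_{\beta,\theta}h\|_\chi\ge|h^\beta|-C|u|$ proves the second claim. ∎

Now let the targets be $\Delta$-separated, with $\Delta$ large. A *packet of size $e$ at target $k$* is a vector

$$
f=\sum_{|\gamma|\le2}\int\partial^\gamma\varphi(\theta)\,d\mu_\gamma(\theta),
$$

where the measures are supported in $|\theta-\theta_k|\le1$ and their total variations sum to at most $e$. Lemma 2 and a comparison of volumes give, for $|\gamma|\le2$,

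$$
|\langle\partial^\gamma\varphi(\theta),f\rangle_\chi|\le\frac{Ce}{(1+|\theta-\theta_k|)^4},\qquad \sum_{k:\,|\theta-\theta_k|\ge\Delta/2}|\theta-\theta_k|^{-4}\le C\Delta^{-4}. \tag{16}
$$

The same bounds for $\chi^+$, with the Schur test, show that packets $f_k$ of sizes $e_k$ satisfy

$$
\Big\|\sum_kf_k\Big\|^2\le C\sum_ke_k^2. \tag{17}
$$

### B. Proof of Proposition 1

Take any $\tilde\beta_k\ne0$ and any $\tilde\theta_k$ within distance one of $\theta_k$. Define $\tilde Jh=\sum_kJ_{\tilde\beta_k,\tilde\theta_k}h_k$, and consider its real Gram matrix for the $\chi$ inner product.

By Lemma 3, the diagonal $5\times5$ blocks are at least $cI$. By (16), the norms of the off-diagonal blocks have row sums $O(\Delta^{-4})$. For $\Delta\ge\Delta_0$, this and (17) give

$$
c|h|\le\|\tilde Jh\|_\chi\le\|\tilde Jh\|\le C|h|. \tag{18}
$$

The FIM is block diagonal between $Q$ and the target parameters [1, Prop. 1]. Let $J$ denote $\tilde J$ at the true parameters. In the increments $h_k=(d\beta_k,|\beta_k|d\theta_k)$, the target block is the quadratic form

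$$
2(Jh)^H\Sigma^{-1}(Jh).
$$

It lies between $2\|Jh\|^2/\sigma^2$ and $2\kappa\|Jh\|^2/\sigma^2$. By (18), its inverse is comparable to $\sigma^2I$. Dividing the $u_k$ block by $|\beta_k|^2$ gives (7). ∎

### C. Proof of Proposition 2

(a) The mean of $Y$ lies in a fixed real space of dimension $2M\operatorname{rank}X$. Its Jacobian in the $5K$ target parameters therefore has rank at most that number.

(b) Write the mean in terms of $\sum_k\beta_k^0\varphi^0(\theta_k)$, so that $\mathrm{SNR}_k=MNL\|R_X\|\|Q^{-1}\||\beta_k^0|^2$. Consider $K'$ targets in a unit cube. Their joint position CRB is at least the inverse of their position block in the FIM. In the increments $u_k=\sqrt{\mathrm{SNR}_k}\,d\theta_k$, this block is at most the quadratic form

$$
2\Big\|\sum_{k=1}^{K'}\frac{\beta_k^0}{|\beta_k^0|}\,u_k\cdot\nabla\varphi^0(\theta_k)\Big\|^2.
$$

By (11), the entries of $\nabla\varphi^0$ are holomorphic and bounded on the unit polydisc around the center of the cube. Their Taylor polynomials of degree less than $m$ therefore approximate them on the cube within $C2^{-m}$.

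The coefficient vectors of these polynomials span a real space of dimension at most $6m^3$ after complex multiples are included. Take $m=\lfloor(K'/3)^{1/3}\rfloor$, so this dimension is at most $2K'$. At least $K'$ of the $3K'$ eigenvalues of the block are then at most $CK'4^{-m}$. Consequently,

$$
\sum_{k=1}^{K'}\mathrm{SNR}_k\operatorname{tr}\mathbf C_k\ge c4^m\ge cK'\exp(cK'^{1/3}).
$$

Cover $\Theta$ by $O(V)$ unit cubes, assigning each target to one cube. Jensen's inequality for the convex function $x\exp(cx^{1/3})$ gives (8).

(c) Choose at least $cV$ points of $\Theta$ at mutual distances greater than two, with the same $\beta^0$ at each. The Kullback–Leibler divergence between any two of the resulting distributions is at most $C\,\mathrm{SNR}_1$. By Fano's inequality, the largest error probability is at least

$$
1-\frac{C\,\mathrm{SNR}_1+\log2}{\log(cV)}\ge\frac12.\qquad\blacksquare
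$$

### D. Proof of Proposition 4

Put $\omega_k=\beta_k/|\beta_k|$ and $U(\theta)=\langle\varphi(\theta),Jh\rangle_\chi$. We choose $h$ so that

$$
U(\theta_k)=\omega_k,\qquad \operatorname{Re}\big(\omega_k^*\nabla U(\theta_k)\big)=0\qquad\text{for all }k.
$$

This is a real linear system whose matrix is the Gram matrix of Appendix B. Since $\|\varphi\|_\chi\equiv1$, its block diagonal part is solved by $h_k=(\omega_k,0)$. A Neumann series in the maximum block norm gives the full solution, with

$$
\max_k|h_k-(\omega_k,0)|\le C\Delta^{-4}.
$$

Let $\theta_k$ be a target nearest to $\theta$. By (16), the function $U-\omega_kG(\cdot,\theta_k)$ and its first two derivatives are $O(\Delta^{-4})$ at $\theta$. Also, $|U|^2-|G(\cdot,\theta_k)|^2$ vanishes together with its gradient at $\theta_k$. Taylor's theorem and Lemma 3 yield

$$
|U(\theta)|^2\le1-(c-C\Delta^{-4})\min\{1,|\theta-\theta_k|^2\}.
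$$

For large $\Delta$, we thus have $|U|<1$ except at the targets. Every feasible $\mu$ satisfies

$$
\int U^*d\mu=\langle Jh,y\rangle_\chi=\sum_k|\beta_k|.
$$

Hence $\|\mu\|_{\mathrm{TV}}\ge\sum_k|\beta_k|$, and equality forces $\mu$ to be supported on the targets. The vectors $\varphi(\theta_k)$ are linearly independent by (18), which proves uniqueness. ∎

### E. Proof of Proposition 5

For a listed target, put

$$
e_k=|\hat\beta_k-\beta_k|+|\beta_k||\hat\theta_k-\theta_k|,\qquad f_k=\beta_k\varphi(\theta_k)-\hat\beta_k\varphi(\hat\theta_k).
$$

For an unlisted target, put $e_k=|\beta_k|$ and $f_k=\beta_k\varphi(\theta_k)$. Then $\tilde y=\sum_kf_k+n$.

Suppose that every listed target has $e_k\le|\beta_k|/2$. Each $f_k$ is then a packet of size $Ce_k$. For listed targets, Taylor's formula gives

$$
f_k=J_{\hat\beta_k,\hat\theta_k}h_k^\star+f_k',\qquad h_k^\star=\big(\beta_k-\hat\beta_k,\ |\hat\beta_k|(\theta_k-\hat\theta_k)\big), \tag{19}
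$$

where $f_k'$ is a packet of size $Ce_k^2/|\beta_k|$.

Let $\xi_k$ be the supremum defining $\xi$, restricted to $|\theta-\theta_k|\le1$. By Lemma 3, (16), and (19), a local refinement gives

$$
e_k^{\mathrm{new}}\le C_2\Big(\frac{e_k^2}{|\beta_k|}+\sum_{k'\ne k}\frac{e_{k'}}{|\theta_k-\theta_{k'}|^4}+\xi_k\Big). \tag{20}
$$

Choose a small constant $\varepsilon\le\min\{1/4,1/(8C_2)\}$. Then choose $\delta_0$ and $\varepsilon':=\Delta_0^{-4}+\varepsilon_0$ sufficiently small in terms of $\varepsilon$, with $\Delta_0\ge8R_0$. We prove the following invariant at level $E$:

> The entries of the list correspond to distinct true targets. Listed targets have $|\beta_k|\ge E/2$ and $e_k\le\varepsilon E$. Unlisted targets have $|\beta_k|\le E$.

*Initialization.* Put $\beta_{\max}=\max_k|\beta_k|$. At the grid point nearest the strongest target, (16) gives

$$
|\langle\varphi,y\rangle_\chi|\ge(1-C\delta_0-C\Delta_0^{-4})\beta_{\max}-\xi\ge(\beta_{\max}-\eta)/2.
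$$

Together with the upper bound from (16), this shows that initially $\beta_{\max}\le E\le C(\beta_{\max}+\eta)$. So the invariant holds for the empty list.

*Listed targets.* Assume the invariant with $E\ge\eta$. By (20),

$$
e_k^{\mathrm{new}}\le2C_2\varepsilon^2E+C\varepsilon'E\le\varepsilon E/2.
$$

*New entries.* If $\theta_k$ is a target nearest to $\theta$, then

$$
\mathcal I(\theta)=\langle\varphi(\theta),f_k\rangle_\chi+O(\varepsilon'E).
$$

The first term is $O(\varepsilon E)$ if $k$ is listed. Otherwise it equals $\beta_kG(\theta,\theta_k)$, which is at most $E/8$ in modulus when $|\theta-\theta_k|\ge R_0$. So $|\mathcal I(\theta)|\ge3E/8$ is possible only within distance $R_0$ of an unlisted target with $|\beta_k|\ge E/4$.

The local maximum rule selects at most one point $\hat\theta_k$ near each such target. Comparing it with the grid point nearest $\theta_k$ gives

$$
1-|G(\hat\theta_k,\theta_k)|\le C(\delta_0+\varepsilon').
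$$

By Lemma 3, $|\hat\theta_k-\theta_k|\le C\sqrt{\delta_0+\varepsilon'}$. Since $\hat\beta_k=\mathcal I(\hat\theta_k)$, it follows that

$$
e_k\le CE\sqrt{\delta_0+\varepsilon'}\le\varepsilon E/2.
$$

Conversely, let $k$ be unlisted with $|\beta_k|>E/2$. The maximizing grid point within distance $3R_0$ of $\theta_k$ has $|\mathcal I|\ge3E/8$. It therefore lies within distance $R_0$ of $\theta_k$, so it satisfies the local maximum rule and is selected.

This proves the invariant at level $E/2$. At termination $E<\eta$, which gives the stated accuracy and detection claims. The operation count follows from $|\mathcal G|\le CV$ and $K\le CV$. ∎

### F. Proof of Proposition 6

We regard $\mathbb C^{MN}$ as a real space with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$, and write $\dagger$ for the real adjoint.

*1) Clutter estimate.* The matrix $\hat Q$ is independent of $n$ and is the sample covariance of $L-N$ independent $\mathcal{CN}(0,Q)$ vectors.

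We use the following standard bound [21, Thm. 4.6.1]. For $L'\ge d$ standard Gaussian vectors in $\mathbb R^d$, the sample covariance is within $C\sqrt{d/L'}$ of the identity in operator norm, with probability at least $1-2e^{-d}$. Applying it to the whitened real and imaginary parts gives

$$
(1-\varepsilon_Q)Q\preceq\hat Q\preceq(1+\varepsilon_Q)Q,\qquad \varepsilon_Q=C\sqrt{M/(L-N)}\le1/2. \tag{21}
$$

Since $M\ge c\Lambda$ and $V\le C\Lambda^3$, this fails with probability at most $V^{-11}$. If $Q$ is known, take $\varepsilon_Q=0$.

Condition on a $\hat Q$ satisfying (21). Then $\sigma\le\hat\sigma\le2\sigma$. The matrices $\Gamma=\|\Sigma\|\Sigma^{-1}$ and $\hat\Gamma=\|\Sigma\|\hat\Sigma^{-1}$ have spectra in $[c,C]$, and $\|\hat\Gamma-\Gamma\|\le C\varepsilon_Q$.

*2) Noise bounds.* Let $n'$ be the image of $n$ under a real-linear map of norm at most $C$. Then $\mathbb E|\langle f,n'\rangle|^2\le C\sigma^2\|f\|^2$.

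Consider a box in $\Theta^+$ with side lengths in $[1,2]$. By Sobolev embedding, the supremum of $|\langle\partial^\gamma\varphi,n'\rangle|$ over the box and over $|\gamma|\le2$ is at most $C$ times the $H^4$ norm of $\langle\varphi,n'\rangle$. This is the Hilbert norm of a centered Gaussian vector with second moment at most $C\sigma^2$. Hence

$$
\mathbb P(\text{supremum}>C\sigma x)\le2e^{-x^2}. \tag{22}
$$

In particular, the supremum has $L^4$ norm $O(\sigma)$. Taking $n'=\chi n$ covers $\xi_k$.

Define

$$
h^\circ=(J^\dagger\Gamma J)^{-1}J^\dagger\Gamma n,\qquad \theta_k^\circ=\theta_k+u_k^\circ/|\beta_k|,
$$

where $u_k^\circ$ is the position part of $h_k^\circ$. The covariance of $h^\circ$ is the inverse FIM of Appendix B. Thus $\theta_k^\circ\sim\mathcal N(\theta_k,\mathbf C_k)$.

Let $\mathcal E$ be the event on which (21) holds, $\xi\le\varepsilon_0\eta$, and $\max_k|u_k^\circ|\le\eta/2$. For large $C_1$, union bounds over $O(V)$ boxes and targets give $\mathbb P(\mathcal E)\ge1-V^{-10}$. The SNR assumption ensures $|\beta_k|\ge6\eta$. On $\mathcal E$, Step 2 therefore lists all targets, with $e_k\le\varepsilon\eta$.

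*3) Step 3.* By (20), further refinements preserve $e_k\le\varepsilon\eta$. They also satisfy, componentwise,

$$
e^{\mathrm{new}}\le Te+C_2(\xi_k)_k,
$$

where $T_{kk}=C_2\varepsilon$ and $T_{kk'}=C_2|\theta_k-\theta_{k'}|^{-4}$. This deterministic nonnegative matrix has row sums at most $1/2$. After Step 3,

$$
e\le\hat\sigma\mathbf 1+C_2(I-T)^{-1}(\xi_k)_k.
$$

Minkowski's inequality and (22) now give

$$
\|\mathbf 1_{\mathcal E}\,e_k\|_{L^4}\le C\sigma. \tag{23}
$$

*4) Step 4.* From here on, $\hat\beta_k$, $e_k$, $h^\star$, and the Jacobian $\hat J$ refer to the list entering Step 4, while $\hat\theta_k$ is the final output. Let $\hat h$ be the least-squares solution before projection. Put

$$
h'=(J^\dagger\hat\Gamma J)^{-1}J^\dagger\hat\Gamma n,\qquad n'=\hat\Gamma(n-Jh').
$$

Then $J^\dagger n'=0$, and (19) gives the identity

$$
\hat h-h^\star-h'=(\hat J^\dagger\hat\Gamma\hat J)^{-1}\Big[\hat J^\dagger\hat\Gamma\Big(\sum_kf_k'+(J-\hat J)h'\Big)+(\hat J-J)^\dagger n'\Big].
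$$

The $k$-th block of $J-\hat J$ maps any $h_k$ to a packet of size $C|h_k|e_k/|\beta_k|$. Let $\xi_k'$ be the supremum in (22) for this $n'$ on $\theta_k+[-1,1]^3$. By (17) and (18),

$$
|\hat h-h^\star-h'|^2\le C\sum_k\frac{e_k^2}{|\beta_k|^2}\big(e_k^2+|h_k'|^2+\xi_k'^2\big).
$$

Both $h_k'$ and $\xi_k'$ have $L^4$ norm $O(\sigma)$. By (23) and Cauchy–Schwarz, the expectation of the right side on $\mathcal E$ is at most $C\sigma^2\sum_k\mathrm{SNR}_k^{-1}$. No independence between the list and the noise is needed.

Next,

$$
h'-h^\circ=(J^\dagger\hat\Gamma J)^{-1}J^\dagger(\hat\Gamma-\Gamma)(n-Jh^\circ).
$$

This is the image of $n$ under a map into $\mathbb R^{5K}$ of norm $O(\varepsilon_Q)$. Its second moment is therefore $O(K\sigma^2\varepsilon_Q^2)$. Altogether,

$$
\mathbb E\big[\mathbf 1_{\mathcal E}|\hat h-h^\star-h^\circ|^2\big]\le CK\sigma^2\rho. \tag{24}
$$

On $\mathcal E$, we have $|u_k^\star|\le\eta/2$ and $|u_k^\circ|\le\eta/2$. Projecting $\hat u_k$ onto the ball of radius $\eta$ thus cannot increase its distance from $u_k^\star+u_k^\circ$. It follows that

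$$
|\beta_k||\hat\theta_k-\theta_k^\circ|\le2|\hat u_k-u_k^\star-u_k^\circ|+2e_k|u_k^\circ|/|\beta_k|.
$$

With (23) and (24), this proves (9). The projection also gives

$$
|\hat\theta_k-\theta_k|\le3\eta/|\beta_k|\le1/2,
$$

which is the stated uniform bound.

*5) Cartesian coordinates.* The inverse of (2) is $l(\theta)=(D/\theta_3)(\theta_1,\theta_2,\Lambda)$. Let $A_k$ be its Jacobian at $\theta_k$. Direct substitution gives

$$
\hat l_k-l_k=\frac{\theta_{k,3}}{\hat\theta_{k,3}}\,A_k(\hat\theta_k-\theta_k).
$$

If $z_{\max}\le\nu D^2$, then $\theta_{k,3}\ge1$. On $\mathcal E$, we also have $|\hat\theta_k-\theta_k|\le1/2$ and $|\theta_k^\circ-\theta_k|\le1$. Therefore

$$
|\hat l_k-l_k-A_k(\theta_k^\circ-\theta_k)|\le\|A_k\|\big(4|\hat\theta_k-\theta_k^\circ|+2|\theta_k^\circ-\theta_k|^2\big).
$$

By (7),

$$
\mathrm{CRB}_k=\mathbb E|A_k(\theta_k^\circ-\theta_k)|^2\ge\frac{c\|A_k\|^2}{\mathrm{SNR}_k},\qquad \mathbb E|\theta_k^\circ-\theta_k|^4\le\frac{C}{\mathrm{SNR}_k^2}.
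$$

These bounds, (9), and Minkowski's inequality show that the square root of the left side of (10) is at most $1+C\sqrt\rho$. Since $\rho\le1$, (10) follows. ∎
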